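\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\w}{\omega}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Subgroups and the closed Steinhaus properties]{An elementary proof of the subgroup theorem\\ for $\sigma$-ideals with closed Steinhaus properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh, Karchevska and Ravsky proved that a $\sigma$-ideal with the closed $\pm n$-Steinhaus property on a topological group contains all meager quasi-analytic subgroups and all non-open analytic subgroups. We give a short proof that uses only the definition of a Baire space and the nested set principle for complete metric spaces. It needs no product theorem for Baire spaces, no theory of the Baire property and no joint continuity of multiplication. We also show that $n$ cannot be replaced by $\w$, which answers a question of the same authors.
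\end{abstract}

\maketitle

\section{Introduction}

Classical theorems of Banach \cite{Banach} and Steinhaus \cite{S20} imply that a proper analytic subgroup of the real line is both meager and null. Laczkovich \cite{La} found a common strengthening: such a subgroup is covered by countably many closed null sets. His result was sharpened by Elia\v s \cite{El}, who used Solecki's covering theorem \cite{Sol} and a Banach--Mazur game, and it was extended to locally compact groups in \cite{BKR} and \cite{BBJ}.

Banakh, Karchevska and Ravsky isolated the property of the $\sigma$-ideal that is responsible for Laczkovich's theorem. Their main result \cite[Theorem 3.9]{BKR} says that, on an arbitrary topological group, a $\sigma$-ideal with the closed $\pm n$-Steinhaus property contains all meager quasi-analytic subgroups and all non-open analytic subgroups. The proof in \cite{BKR}, the only one in this generality that we know of, passes through the class of universally $\I$-meager sets and rests on three outside theorems:
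\begin{itemize}
\item finite products of separable metrizable Baire spaces are Baire, which is a consequence of the Kuratowski--Ulam Theorem \cite[8.44]{Ke};
\item analytic sets have the Baire property (Nikod\'ym);
\item the product of two non-meager sets with the Baire property has non-empty interior (Piccard, Pettis \cite{Pettis}).
\end{itemize}

The proof given here needs neither that class nor these theorems. The main point is that a subgroup is stable under multiplication by one more factor. So the $n$ sets violating the Steinhaus property can be found one at a time, from countable closed covers of the subgroup itself.

Section~\ref{s:qa} prepares the countable family from which these sets are taken. In Section~\ref{s:main} we carry out the induction, treat analytic subgroups by a direct nested set argument, and deduce the theorem (Theorem~\ref{t:main}). Section~\ref{s:ex} is not needed for the proof. It contains a negative answer to \cite[Problem 3.11]{BKR}.

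Topological groups are assumed to be Hausdorff, as is implicit in \cite{BKR}. This is used only for the assertion on non-open analytic subgroups, which is otherwise false: consider the trivial subgroup of an anti-discrete two-element group and the ideal $\{\emptyset\}$.

\section{Quasi-analytic sets and $\sigma$-ideals}\label{s:qa}

A \emph{$\sigma$-ideal} on a set is a non-empty family of its subsets that is stable under passing to subsets and to countable unions. A topological space is
\begin{itemize}
\item \emph{hereditarily Baire} if all its closed subspaces are Baire;
\item \emph{quasi-analytic} if some hereditarily Baire separable metrizable space maps continuously onto it;
\item \emph{analytic} if some Polish space maps continuously onto it.
\end{itemize}
Analytic spaces are quasi-analytic by the Baire Theorem.

We start with the standard exhaustion argument, which also appears in \cite[Proposition 2.5]{BKR}.

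\begin{lemma}\label{l:kernel}
Let $\I$ be a $\sigma$-ideal on a set $X$, and let $f:B\to X$ be a map from a second countable space with $f(B)\notin\I$. There is a non-empty closed set $Z\subset B$ such that $f(V)\notin\I$ for all non-empty relatively open sets $V\subset Z$.
\end{lemma}

\begin{proof}
Fix a countable base of $B$, and let $W$ be the union of the basic sets whose images are in $\I$. Then $f(W)\in\I$, so $Z=B\setminus W$ is not empty. If a basic set $U$ meets $Z$, then $f(U)\notin\I$. Since $f(U)\subset f(U\cap Z)\cup f(W)$, we get $f(U\cap Z)\notin\I$.
\end{proof}

\begin{lemma}\label{l:test}
Let $\I$ be a $\sigma$-ideal on a topological space $X$, and let $A\notin\I$ be a quasi-analytic subset of $X$. There is a countable family $\C$ of closed subsets of $X$, none of them in $\I$, such that in every countable cover of $A$ by closed sets some member contains a set $C\in\C$.
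\end{lemma}

\begin{proof}
Take a continuous surjection $f:B\to A$ from a hereditarily Baire separable metrizable space, and take $Z\subset B$ as in Lemma~\ref{l:kernel}. Put $\C=\{\overline{f(V)}:V\in\V\}$, where $\V$ is a countable base of $Z$ consisting of non-empty sets. No member of $\C$ is in $\I$. If closed sets $E_j$, $j\in\w$, cover $A$, then their preimages cover the non-empty Baire space $Z$. So some $f^{-1}(E_j)$ contains a set $V\in\V$, and then $\overline{f(V)}\subset E_j$.
\end{proof}

\section{Subgroups and the closed Steinhaus properties}\label{s:main}

For a subset $A$ of a group we write $A^\pm=A\cup A^{-1}$. A set is \emph{somewhere dense} if its closure has non-empty interior.

\begin{definition}[\cite{BKR}]
Let $n\in\IN$. A $\sigma$-ideal $\I$ on a topological group has the \emph{closed $\pm n$-Steinhaus property} if $A_1^\pm\cdots A_n^\pm$ is somewhere dense whenever $A_1,\dots,A_n$ are closed sets outside $\I$.
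\end{definition}

The next proposition is the main step. Choosing one variable at a time is the idea behind the Kuratowski--Ulam Theorem. Here it is applied to closed subsets of the group, where it reduces to a short induction.

\begin{proposition}\label{p:ind}
Let $\I$ be a $\sigma$-ideal on a topological group $G$, and let $H\notin\I$ be a meager quasi-analytic subgroup of $G$. For every $n\in\IN$ there are closed sets $C_1,\dots,C_n\notin\I$ such that $C_1^\pm\cdots C_n^\pm$ is nowhere dense in $G$.
\end{proposition}

\begin{proof}
Cover $H$ by closed nowhere dense sets $F_0\subset F_1\subset\cdots$, and let $\C$ be the family given by Lemma~\ref{l:test} for $A=H$. We prove the following by induction on $n\in\w$; the case $S=\{1_G\}$ gives the proposition.
\begin{itemize}
\item[$(*_n)$] For every finite set $S\subset H$ there are $k\in\w$ and $C_1,\dots,C_n\in\C$ such that $S\,C_1^\pm\cdots C_n^\pm\subset F_k$.
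\end{itemize}
The statement $(*_0)$ holds because the sets $F_k$ increase and cover $H$. Assume $(*_n)$ and fix a finite set $S\subset H$. Consider the countably many sets
$$\big\{x\in G: S\,\{x,x^{-1}\}\,C_1^\pm\cdots C_n^\pm\subset F_k\big\},\qquad k\in\w,\quad C_1,\dots,C_n\in\C.$$
Each of them is closed, being an intersection of preimages of $F_k$ under maps of the form $x\mapsto sx^{\pm1}c$. They cover $H$, because for $x\in H$ we can apply $(*_n)$ to the finite set $S\{x,x^{-1}\}\subset H$. So one of them contains a set $C_0\in\C$. This means that $S\,C_0^\pm C_1^\pm\cdots C_n^\pm\subset F_k$, which proves $(*_{n+1})$.
\end{proof}

The following fact is classical and is usually deduced from the Nikod\'ym and Piccard--Pettis Theorems. We obtain it directly from Lemma~\ref{l:kernel}. The method of two interlaced sequences is familiar from open mapping theorems; compare van Mill's proof \cite{vM} of the Effros Theorem.

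\begin{proposition}\label{p:open}
If $A$ is a non-meager analytic subset of a topological group $G$, then $AA$ has non-empty interior.
\end{proposition}

\begin{proof}
Lemma~\ref{l:kernel}, applied to the $\sigma$-ideal of meager sets, gives a non-empty complete metric space $Z$ and a continuous map $f:Z\to A$ that sends non-empty open sets to somewhere dense subsets of $G$. Let $O\ne\emptyset$ be the interior of $\overline{f(Z)}$, and fix $z\in Z$. We show that every $g\in Of(z)$ belongs to $AA$.

Put $f_i(x)=f(x)$ for even $i$ and $f_i(x)=gf(x)^{-1}$ for odd $i$. These maps are continuous and send non-empty open sets to somewhere dense sets. We choose non-empty open sets $V_i\subset Z$, $i\in\w$, with
$$f_{i+1}(V_{i+1})\subset\overline{f_i(V_i)},\qquad \overline{V_{i+2}}\subset V_i,\qquad \diam V_{i+2}\le 2^{-i}.$$
Start with $V_0=Z$ and $V_1=f_1^{-1}(O)\ni z$. Given $V_i$ and $V_{i+1}$, let $W$ be the interior of $\overline{f_{i+1}(V_{i+1})}$. It is a non-empty open subset of $\overline{f_i(V_i)}$, so the open set $V_i\cap f_i^{-1}(W)$ is not empty. Let $V_{i+2}$ be a small open ball with closure in this set. As $f_{i+2}=f_i$, we have $f_{i+2}(V_{i+2})\subset W\subset\overline{f_{i+1}(V_{i+1})}$, as required.

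By completeness, there are points $x\in\bigcap_iV_{2i}$ and $y\in\bigcap_iV_{2i+1}$. Then $f_1(y)\in\overline{f(V_{2i})}$ for all $i$, so $f_1(y)$ lies in the closure of every neighborhood of $f(x)$. Since $G$ is Hausdorff, $f_1(y)=f(x)$, that is, $g=f(x)f(y)\in AA$.
\end{proof}

\begin{theorem}[Banakh--Karchevska--Ravsky]\label{t:main}
Let $G$ be a topological group, let $n\in\IN$, and let $\I$ be a $\sigma$-ideal on $G$ with the closed $\pm n$-Steinhaus property. Then all meager quasi-analytic subgroups of $G$ and all non-open analytic subgroups of $G$ belong to $\I$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:ind}, a meager quasi-analytic subgroup outside $\I$ would contradict the closed $\pm n$-Steinhaus property. A non-open analytic subgroup $H=HH$ has empty interior, so it is meager by Proposition~\ref{p:open}, and the first assertion applies to it.
\end{proof}

\begin{remark}
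The only continuity properties of $G$ that we used are those of the shifts and of the inversion. So Theorem~\ref{t:main} holds for all Hausdorff quasitopological groups, in which multiplication is only separately continuous.
\end{remark}

\begin{remark}
The same proof gives the semigroup version \cite[Theorem 3.10]{BKR}. Suppose that $A_1\cdots A_n$ is somewhere dense for all closed sets $A_1,\dots,A_n\notin\I$. In the proof of Proposition~\ref{p:ind}, omit all inverses and finish with $S=\{h\}$ for any $h\in H$. This shows that $\I$ contains all meager quasi-analytic subsemigroups. By Proposition~\ref{p:open}, it then contains all analytic subsemigroups with empty interior.
\end{remark}

\section{A counterexample}\label{s:ex}

A $\sigma$-ideal $\I$ has the \emph{closed $\pm\w$-Steinhaus property} if for each sequence $A_1,A_2,\dots$ of closed sets outside $\I$, one of the products $A_1^\pm\cdots A_m^\pm$ is somewhere dense. Problem 3.11 of \cite{BKR} asks whether a shift-invariant $\sigma$-ideal with this property on a Polish group must contain all non-open analytic subgroups. The answer is negative. Our ideal is a variant of the ideals $\I_K^\perp$ from \cite[\S4]{BKR}.

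\begin{example}
The Polish group $\IZ^\w$ has a non-open Borel subgroup $H$ and a shift-invariant $\sigma$-ideal $\I$ with the closed $\pm\w$-Steinhaus property such that $H\notin\I$.
\end{example}

\begin{proof}
The sets $T_l=\{0,1\}+l!\,\IZ$, $l\in\IN$, decrease. For a finite sequence $s$ of integers, let $[s]\subset\IZ^\w$ be the set of its extensions, and put
$$[s]_l=\{x\in[s]: x(k)\in T_l\text{ for all }k\ge|s|\}.$$
Call the shifts of the sets $[s]_l$ \emph{blocks}. The closed sets that contain no block generate a shift-invariant $\sigma$-ideal $\I$.

If $A_i\notin\I$, $i\in\IN$, are closed, then each $A_i$ contains a block $x_i+[s_i]_{l_i}$. For $m=l_1!$ we have
$$T_{l_1}+\dots+T_{l_m}\supset\{0,\dots,m\}+m\IZ=\IZ.$$
So the sum of the first $m$ blocks is a non-empty product set with all but finitely many factors equal to $\IZ$. Hence $A_1+\dots+A_m$ has non-empty interior, and $\I$ has the closed $\pm\w$-Steinhaus property.

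Now consider the Borel subgroup
$$H=\big\{x\in\IZ^\w:\exists r\in\IN\;\;\forall l\in\IN\;\;\exists p\in\w\;\;\forall k\ge p\quad x(k)\in\{-r,\dots,r\}+l!\,\IZ\big\}.$$
Every neighborhood of zero contains a sequence that takes each integer value infinitely often. Such a sequence is not in $H$, since $\{-r,\dots,r\}+l!\,\IZ\ne\IZ$ when $l!>2r+1$. Thus $H$ is not open.

To see that $H\notin\I$, take closed sets $F_1,F_2,\dots$ containing no block. Let $s_0$ be the empty sequence. Given $s_{l-1}$, pick a point of $[s_{l-1}]_l\setminus F_l$, and take an initial segment $s_l$ of it, longer than $s_{l-1}$, with $[s_l]\cap F_l=\emptyset$. The sequence $x=\bigcup_ls_l$ lies in none of the sets $F_l$. Since the sets $T_l$ decrease, $x(k)\in T_l$ whenever $k\ge|s_{l-1}|$. So $x\in H$, with $r=1$.
\end{proof}

\end{document}
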